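# Monoidal and functorial mirror symmetry for the universal centralizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin identified the wrapped Fukaya category of the universal centralizer $J_G$ of a complex reductive group with coherent sheaves on a stacky form of $T^\vee/\!/W$. We prove that this equivalence is symmetric monoidal, where the product on the A-side is given by a sheaf quantization of the group law of $J_G$. We also prove that it is functorial in the dual group. Every homomorphism $H^\vee\to G^\vee$ determines a smooth Lagrangian correspondence from $J_G$ to $J_H$, and we construct a simple quantization of it which is mirror to pull-back. The main step identifies the Fukaya category, by microlocalization, with bi-Whittaker sheaves on $G$ with nilpotent microsupport.

## 1. Introduction

### 1.1. Background and main results

Let $G$ be a connected complex reductive group, with maximal torus $T$, Weyl group $W$ and dual group $G^\vee$. The universal centralizer $J_G$ is a holomorphic symplectic variety. It is also a commutative group scheme $\chi:J_G\to\mathfrak c=\mathfrak t^*/\!/W$ with Lagrangian fibers. Its mirror is the stack
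$$\mathcal X_G=\big((T/Z)^\vee/\!/W\big)/Z^*,$$
where $Z$ is the center of $G^{\rm der}$ and $Z^*$ is its character group. If $G$ has connected center, then $\mathcal X_G=T^\vee/\!/W$. Jin gave $J_G$ the structure of a Weinstein sector, with skeleton $\Lambda_G$, and proved the following.

**Theorem 1.1** ([Jin, Theorems 7.3 and 7.7]). *There are equivalences $\mathcal W(J_G)\simeq\mathrm{Coh}(\mathcal X_G)$ and $\mu sh(\Lambda_G)\simeq \mathrm{QCoh}(\mathcal X_G)$.*

As in [Jin, §7.2] and [GPS], we regard $\mathcal W(J_G)$ as the compact objects in the microsheaf category $\mu sh(\Lambda_G)$.

The B-side has further structure: a tensor product, and a pull-back $\phi^*$ for each homomorphism $\phi:H^\vee\to G^\vee$. On the A-side these should come from Lagrangian correspondences. The graph of the group law is one, and each $\phi$ gives another (§2.1):
$$C_\phi\cong J_G\times_{\mathfrak c_G}\mathfrak c_H\ \subset\ J_G^a\times J_H .$$
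Here $a$ denotes the opposite symplectic form. These Lagrangians run into the finite boundary of the sector, so they are not objects of the Fukaya category. The geometric construction of the product, by Floer theory or by microlocal sheaves, was left open in [Jin, §1.3], together with the monoidality of restriction to Levi subgroups.

We take the microlocal route. Since $J_G$ is a Whittaker reduction of $T^*G$, conic branes on it are modeled by a category $\mathcal D_G$ of bi-Whittaker sheaves on $G$ (§2.2). This category is monoidal under convolution, and its unit $\mathsf e$ quantizes the Kostant section. Let $\mathcal C_G\subset\mathcal D_G$ consist of the objects microsupported on $\chi^{-1}(0)$. Let $\mathfrak w:\mathcal D_G\to\mathcal C_G$ be the left adjoint of the inclusion, which plays the role of wrapping.

**Theorem 1.2.** *Let $G$ be any connected complex reductive group.*

1. *The kernel of convolution is a simple quantization of the graph of the group law of $J_G$. Convolution makes $\mathcal C_G$ a monoidal category with unit $\mathfrak w\mathsf e$, and $\mathfrak w$ is monoidal.*
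2. *Microlocalization gives an equivalence $\mu:\mathcal C_G\to\mu sh(\Lambda_G)$, which sends the unit to the Kostant section.*
3. *Convolution on $\mathcal C_G$ has a canonical symmetric refinement, and Jin's equivalence is a symmetric monoidal equivalence*
$$(\mathcal W(J_G),*)\simeq(\mathrm{Coh}(\mathcal X_G),\otimes).$$

The group law is $C_\phi$ for the diagonal $G^\vee\to G^\vee\times G^\vee$. Our second theorem treats every homomorphism.

**Theorem 1.3.** *Let $\phi:H^\vee\to G^\vee$ be any homomorphism of connected reductive groups. Then $C_\phi$ has a simple quantization whose integral transform $\Phi_\phi:\mathcal D_G\to\mathcal D_H$ satisfies*
$$\mathfrak w\circ\Phi_\phi\simeq\phi^*\circ\mathfrak w$$
*under the equivalences of Theorem 1.2. Thus $\Phi_\phi$ descends to a symmetric monoidal functor $\mathcal W(J_G)\to\mathcal W(J_H)$, and these functors are compatible with composition.*

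Levi inclusions give the restriction functors of [Jin] (Corollary 7.2).

### 1.2. Example of $G=PGL_2(\mathbb C)$ and idea of proof

On the open Bruhat cell $T^*\mathbb C^\times\subset J_G$ there are coordinates in which $\chi=p^2-q$. The finite boundary lies at $q=0$. The Lagrangian $\{g_1g_2g_3=1\}$ has generating function $u_1+u_2+u_3$, where
$$q_1=u_2u_3,\qquad q_2=u_3u_1,\qquad q_3=u_1u_2.$$
Its two sheets $\pm(u_1,u_2,u_3)$ come together as $u\to0$.

The central fiber $p=\pm\sqrt q$ behaves in the same way. It has a one-parameter family of simple quantizations, the Stokes data of the Bessel equations, and these correspond to the points of $\mathcal X_G=\mathbb A^1$. So a Lagrangian does not determine its mirror, and the kernels have to be chosen correctly.

The proof uses the horocycle transform, which gives a monoidal functor $\mathcal C_G\to\mathrm{Loc}(T)$. Springer theory shows that the unit of its adjunction splits. We prove that $\mathfrak w\mathsf e$ corepresents the microstalk, and that the monodromy on the open cell separates $W$-orbits. This computes $\mathcal C_G$ and shows that $\mu$ is an equivalence. The microsupports of the kernels are found by a stationary phase lemma for integrals over the maximal unipotent subgroup.

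### 1.3. Related works and future directions

Bi-Whittaker $D$-modules were described by Ginzburg [Gin] and Lonergan [Lon], and their monoidal structure by Ben-Zvi–Gunningham [BZG] and Gannon [Gan]. The $\ell$-adic version is due to Bezrukavnikov–Deshpande [BD]. Transfer functors for homomorphisms of dual groups were constructed in those settings by Gannon–Ginzburg [GG] and Chen [Che]. Dhillon–Taylor [DT, §16] define a Betti bi-Whittaker category algebraically from the monodromic Hecke category, and compute it. Jin–Yun [JY] use Theorem 1.1 and its compatibility with Levi subgroups to treat the affine Toda system. To our knowledge, none of these works realizes convolution or general transfer on $\mathcal W(J_G)$.

Several of our tools come from this circle of ideas. The horocycle transform is used as in [MV, BD], and our kernels are Weyl invariants of induced sheaves as in [BK, Che]. Proposition 4.2 is analogous to a theorem of Nadler–Taylor [NT]. Correspondences between universal centralizers go back to [BFM, Tel]. For Floer-theoretic work on fiberwise addition, see [Pas, ABN].

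There are two limitations. Our kernels are sheaves, and we do not compare them with quilted Floer theory. Also, although convolution and $\mu$ are constructed without Theorem 1.1, our proof that $\mu$ is an equivalence uses it.

### 1.4. Organization

Section 2 introduces the correspondences and the Whittaker categories. Section 3 treats Whittaker integrals and proves the first part of Theorem 1.2. Section 4 constructs $\mu$ and, when $G^{\rm der}$ is adjoint, reduces the comparison to three propositions. These are proved in Section 5. Section 6 treats general reductive groups, and Section 7 proves Theorem 1.3.

## 2. The group scheme $J_G$ and Whittaker sheaves

### 2.1. Definition of $J_G$ and the Lagrangian correspondences

Fix opposite Borel subgroups $B=TN$ and $B^-=TN^-$, and put $d=\dim_{\mathbb R}N$. Identify $\mathfrak g^*$ with $\mathfrak g$ by an invariant form, and $T^*G$ with $G\times\mathfrak g$ by left translations. Real covectors are the real parts of complex ones.

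Let $f$ be a sum of nonzero negative simple root vectors, and let $\mathcal S\subset f+\mathfrak b$ be the Kostant slice. The adjoint action gives $N\times\mathcal S\cong f+\mathfrak b$. In particular $N$ acts freely on $f+\mathfrak b$, and adjoint orbits are transverse to $f+\mathfrak b$. We have
$$J_G=\{(g,\xi)\in G\times\mathcal S:\mathrm{Ad}_g\xi=\xi\},\qquad
\{(g,\xi):\xi,\ \mathrm{Ad}_g\xi\in f+\mathfrak b\}\cong N^2\times J_G .$$
For $s>0$ let $\mathsf d_s$ be conjugation by $\rho^\vee(s)$. The Liouville flow is $(g,\xi)\mapsto(\mathsf d_sg,\,s\,\mathsf d_s\xi)$. Each fiber of $\chi$ is generated by its identity component and $Z(G)$, and $\mathrm{Lie}\,J_G=T^*\mathfrak c$.

Let $\phi:H^\vee\to G^\vee$ be a homomorphism taking $T_H^\vee$ into $T_G^\vee$, and let $\varphi:T_G\to T_H$ be the dual map. The group
$$W'=\{(w,w')\in W_G\times W_H:\varphi w=w'\varphi\}$$
surjects onto $W_H$, since two conjugate maps from a torus to $T_G^\vee$ are conjugate under $W_G$. So $\phi$ induces a map $\mathfrak c_H\to\mathfrak c_G$.

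By [DG, §11] and [Ngo, §2.4], a point of $J_G$ over a $\mathfrak c$-scheme $S$ is a $W$-equivariant map $u:S\times_{\mathfrak c}\mathfrak t^*\to T$ such that $\alpha(u)=1$ wherever $s_\alpha$ fixes the point of $\mathfrak t^*$. The formula $u\mapsto\varphi\circ u\circ d\phi$ defines a homomorphism
$$\phi_J:J_G\times_{\mathfrak c_G}\mathfrak c_H\longrightarrow J_H .$$
To check the condition on walls, suppose $s_\alpha$ fixes $\eta\in\mathfrak t_H^*$. The corresponding $SL_2\to H^\vee$ centralizes $\eta$. Hence $\alpha\circ\varphi$ is an integral combination of roots $\beta$ of $G$ such that $s_\beta$ fixes $d\phi(\eta)$.

On Lie algebras, $\phi_J$ is pull-back of one-forms. Its graph $C_\phi\subset J_G^a\times J_H$ is smooth and closed. The argument for walls also shows that $\varphi(Z(G))\subset Z(H)$.

The stack $\mathcal X_G$ does not change if $Z$ is replaced by a larger finite central subgroup. Choosing $Z_H\supset\varphi(Z_G)$ gives the map $\mathcal X_H\to\mathcal X_G$, again denoted by $\phi$. We write $\pi:T^\vee\to\mathcal X_G$ for the projection.

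### 2.2. Sheaf-theoretic set-up

Sheaves are complexes of sheaves of $\mathbb C$-vector spaces, with no finiteness condition. All functors are derived, and $\int$ denotes direct image with compact support.

For a sheaf $\mathcal F$ on $X\times\mathbb R_t$, with $\tau$ dual to $t$, put
$$ss(\mathcal F)=SS(\mathcal F)\cap\{\tau=1\}\subset J^1X=T^*X\times\mathbb R .$$
Tamarkin's category $\mathcal T(X)$ consists of the sheaves fixed by convolution in $t$ with $\mathbb C_{[0,\infty)}$ [Tam, GS]. Its objects have $\tau\ge0$ on their microsupport, and it is equivalent to the quotient of all sheaves by those with empty $ss$. It has inverse images, $!$-direct images, and a tensor product given by convolution in $t$.

For a real function $\sigma$ put $E^\sigma=\mathbb C_{\{t+\sigma\ge0\}}$. Then $\int_{\mathbb R}E^u=0$, where $u$ is the coordinate. We embed $\mathrm{Shv}(X)$ in $\mathcal T(X)$ by $F\mapsto F\boxtimes\mathbb C_{[0,\infty)}$. The image consists of the objects invariant under scaling of $t$.

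We use the estimates of [KS, §5.4], valid for unbounded complexes by [RS], and the following facts.

* **(M1)** The microsupport of a limit or colimit lies in the closure of the union of the microsupports.
* **(M2)** Let $pr$ be the projection forgetting a real variable $u$. Every point of $SS(pr_!\mathcal H)$ or $SS(pr_*\mathcal H)$ is a limit of points $P_j$ with $(P_j;u_j,c_j)\in SS(\mathcal H)$ and $c_j\to0$ [GS, Theorem 1.16]. More generally, let $X'$ be a manifold and $K$ a closed conic set. The condition $SS(\mathcal H)\subset K\times T^*X'$ is preserved by tensoring with sheaves on $X'$ [KS, 6.4.5], and it implies that both direct images along $X'$ have microsupport in $K$.
* **(M3)** Microsupports are involutive. They are invariant under the Hamiltonian flow of any function vanishing on them [KS, §6.5].
* **(M4)** Simplicity propagates along a connected smooth Legendrian. A proper direct image of a simple sheaf is simple at a covector over which there is exactly one critical point, provided this point is transverse [KS, §7.5].

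Let $\psi:N\to\mathbb R$ be the homomorphism with differential $\mathrm{Re}\langle f,-\rangle$, and let $\mathsf e=E^\psi_N[d]\in\mathcal T(G)$. Convolution with $\mathsf e$ is averaging for the action $n\cdot(g,t)=(ng,t-\psi(n))$. Since $N$ is contractible, it is left adjoint to the inclusion of the invariant sheaves. We call an object *conic* if it is invariant under $(g,t)\mapsto(\mathsf d_sg,st)$.

**Definition 2.1.** Let $\mathcal D_G$ be the category of conic objects of $\mathsf e*\mathcal T(G)*\mathsf e$. Let $\mathcal C_G\subset\mathcal D_G$ consist of the objects for which $\xi$ is nilpotent on $ss$.

The invariance conditions force $ss(\mathcal F)\subset N^2\times J_G\times\{0\}$ for $\mathcal F\in\mathcal D_G$. We say that $\mathcal F$ is a *simple quantization* of a smooth Lagrangian $L\subset J_G$ if $ss(\mathcal F)=N^2\times L\times\{0\}$ and $\mathcal F$ is simple along this set.

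A kernel $\mathcal K\in\mathcal D_{G\times H}$ has the transform $\mathcal F\mapsto\int_G\mathcal K(g^{-1},g')\otimes\mathcal F(g)$. Accordingly, a quantization of a correspondence $C$ means a quantization of $\{(g^{-1},g'):(g,g')\in C\}$.

Objects with nilpotent $ss$ form a two-sided ideal in $\mathcal T(G)$. Indeed, the nilpotent cone is invariant under translations on both sides, so (M2) applies to the convolution integral. By (M1), $\mathcal C_G$ is closed under limits and colimits in $\mathcal D_G$, so the left adjoint $\mathfrak w$ exists.

For a torus, $\mathcal C_T=\mathrm{Loc}(T)\simeq\mathrm{QCoh}(T^\vee)$. The unit is $\mathcal U=\mathfrak w\delta_1$, the shifted universal local system.

### 2.3. The horocycle functors

For $F\in\mathrm{Shv}(T)$, let $F_{B^-}$ be its pull-back to $B^-$, extended by zero to $G$. Define
$$\mathsf J\mathcal F=(B^-\to T)_!(\mathcal F|_{B^-})[-d],\qquad \mathsf IF=\mathsf e*F_{B^-}*\mathsf e .$$

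Let $\mathcal B=G/B^-$, let $\widetilde G\to G\times T$ be the Grothendieck–Springer map, and let $\mathcal I$ be the direct image of $\mathbb C[d]$. This is the kernel of parabolic induction $\mathrm{Ind}$. The map is small and birational onto its image, which is $W$-stable. So $\mathcal I$ is a shifted irreducible perverse sheaf, and $\mathrm{Ind}\circ w\simeq\mathrm{Ind}$ for $w\in W$ [Lus].

**Proposition 2.2.**

1. *The functor $\mathsf J:\mathcal D_G\to\mathrm{Shv}(T)$ is monoidal, and $\mathcal F*\mathsf IF\simeq\mathsf I(\mathsf J\mathcal F*F)$.*
2. *$\mathsf J$ is left adjoint to $\mathsf I$, and the unit $\mathrm{id}\to\mathsf{IJ}$ has a natural left inverse.*
3. *$\mathsf I\simeq\mathsf e*\mathrm{Ind}$.*
4. *The two functors restrict to functors between $\mathcal C_G$ and $\mathrm{Loc}(T)$.*

*Proof.* (1) The stabilizer in $N$ of a point of $G/N^-$ outside the open cell $N\times T$ contains a conjugate of a simple root subgroup, on which $\psi\ne0$. Thus an object of $\mathsf e*\mathcal T(G/N^-)$ has zero stalks and no $ss$ over the complement of this cell. It follows that $\mathsf e*\mathcal T(G/N^-)$ is a free right $\mathcal T(T)$-module of rank one.

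The left action of $\mathcal D_G$ on this module gives a monoidal functor to $\mathcal T(T)$. Evaluating on the generator shows that this functor is $\mathsf J$, and that
$$\mathcal F*F_{B^-}\simeq\mathsf e*(\mathsf J\mathcal F*F)_{B^-}.\tag{2.1}$$
It preserves conic objects. Convolving (2.1) with $\mathsf e$ gives the second claim.

(2) Let $Y=(G/N^-\times G/N^-)/T$, and consider the $G\times G$-equivariant maps
$$Y\xleftarrow{\ \mathsf a\ }G\times\mathcal B\xrightarrow{\ \mathsf b\ }G,\qquad \mathsf a(g,kB^-)=[gk,k],$$
where $\mathsf b$ is the projection. Let $j:N\times T\times N\to Y$ be the open embedding $(n,h,n')\mapsto[nh,n'^{-1}]$. As in (1), the conic bi-Whittaker objects on $Y$ are exactly the sheaves
$$\mathcal E(F)=j_!(E^\psi\boxtimes F\boxtimes E^\psi)[d],\qquad F\in\mathrm{Shv}(T),$$
and they have no $ss$ outside the image of $j$. Base change gives
$$\mathsf a_!\mathsf b^*\mathcal F=\mathcal E(\mathsf J\mathcal F),\qquad \mathsf IF=\mathsf b_*\mathsf a^*\mathcal E(F)[d].\tag{2.2}$$
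Since $\mathsf b$ is proper and $\mathsf a^!=\mathsf a^*[d]$, this proves the adjunction.

Base change also shows that $\mathsf{IJ}$ is convolution with the Springer sheaf $\mathrm{Ind}\,\delta_1$. This sheaf has $\delta_1$ as a direct summand [BM]. Any natural transformation $\mathrm{id}\to\mathsf{IJ}$ factors through the unit, so the unit splits.

(3) Let $\Delta:\mathcal B\times T\to Y$ be the map $(kB^-,h)\mapsto[kh,k]$. Then $\mathrm{Ind}F=\mathsf b_*\mathsf a^*\Delta_!F[d]$. Restricting to the open cell shows that $\mathsf e*\Delta_!F=\mathcal E(F)$. Now apply (2.2).

(4) If $F$ is locally constant, then $F_{B^-}$ has nilpotent microsupport, and hence so does $\mathsf IF$. If $\mathcal F\in\mathcal C_G$, then (2.1) with $F=\delta_1$ shows that $\mathsf e*(\mathsf J\mathcal F)_{B^-}$ has nilpotent $ss$. On $NB^-$ this sheaf is a shift of $E^\psi\boxtimes\mathsf J\mathcal F\boxtimes\mathbb C$. Its covectors over $T$ lie in $\mathfrak b^-$, and their $\mathfrak t$-components run through $SS(\mathsf J\mathcal F)$. These components must vanish. ∎

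**Corollary 2.3.** *Put $\mathbf 1=\mathfrak w\mathsf e$. Then $\mathfrak w\simeq\mathbf 1*(-)\simeq(-)*\mathbf 1$. The category $\mathcal C_G$ is monoidal with unit $\mathbf 1$, the functor $\mathfrak w$ is monoidal, and $\mathfrak w$ commutes with $\mathsf J$ and $\mathsf I$.*

*Proof.* By (4), $\mathsf I$ commutes with the inclusions $\mathcal C\subset\mathcal D$. Passing to left adjoints gives $\mathsf J\mathfrak w\simeq\mathfrak w\mathsf J$, and so $\mathsf J\mathbf 1=\mathcal U$.

The objects $\mathbf 1*\mathcal F$ and $\mathcal F*\mathbf 1$ lie in $\mathcal C_G$. The natural maps from $\mathfrak w\mathcal F$ to them become isomorphisms under $\mathsf J$, which is conservative by (2). Thus $\mathbf 1$ is an idempotent unit, and the monoidal assertions follow [Lur, §5.4.3]. Finally, $\mathbf 1*\mathsf IF=\mathsf I(\mathcal U*F)$ by (1). ∎

## 3. Whittaker integrals and the group law

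### 3.1. A stationary phase lemma

Integration over $N$ is not proper. The next lemma excludes contributions from infinity.

**Lemma 3.1.** *Let $\mathcal H\in\mathcal T(X\times N^\ell)$ and $\mathcal K=\int_{N^\ell}\mathcal H$. Write points of $ss(\mathcal H)$ as $(P,n,\nu)$, with $P\in J^1X$ and $\nu$ in the left-invariant frame. Suppose there are continuous maps $a_i,b_i:J^1X\to\mathfrak g$ such that, on $ss(\mathcal H)$,*
$$b_i(P)=\mathrm{Ad}_{n_i}a_i(P),\qquad\nu_i=\pm(a_i(P)-f)|_{\mathfrak n}\qquad(1\le i\le\ell).\tag{3.1}$$

1. *If $P\in ss(\mathcal K)$, there is a unique $n$ with $(P,n,0)\in ss(\mathcal H)$.*
2. *Conversely, suppose that near $(P,n,0)$ the sheaf $\mathcal H$ is simple along a smooth Legendrian on which $\nu$ is a submersion. Then $\mathcal K$ is simple at $P$.*

*Proof.* Choose a smooth proper function $\varrho\ge0$ on $N^\ell$ which vanishes at the identity and is homogeneous of degree one for $\mathsf d_s$ on $\{\varrho\ge1\}$. Push forward along the proper map $\varrho$, and then apply (M2). For $P\in ss(\mathcal K)$ we obtain a sequence
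$$(P_j,n_j,c_j\,d\varrho)\in ss(\mathcal H),\qquad P_j\to P,\quad c_j\to0 .$$

We claim that $n_j$ is bounded. Otherwise we may assume that $s_j=1/\varrho(n_j)\to0$. Put
$$\tilde n_j=\mathsf d_{s_j}n_j,\qquad \tilde a_{ij}=s_j\mathsf d_{s_j}a_i(P_j),\qquad \tilde b_{ij}=s_j\mathsf d_{s_j}b_i(P_j).$$
We may also assume that $\tilde n_j$ converges to some $\tilde n$ with $\varrho(\tilde n)=1$.

The operator $s\,\mathsf d_s$ fixes $f$ and contracts $\mathfrak b$ as $s\to 0$. So the $\mathfrak b$-components of $\tilde a_{ij}$ and $\tilde b_{ij}$ tend to zero. By homogeneity, $(\tilde a_{ij}-f)|_{\mathfrak n}$ is the $i$-th component of $\pm c_j\,d\varrho(\tilde n_j)$, which also tends to zero. Hence $\tilde a_{ij}\to f$.

The first equation of (3.1) now shows that $\mathrm{Ad}_{\tilde n_i}f\in f+\mathfrak b$ has zero $\mathfrak b$-component. Thus $\tilde n_i$ fixes $f$, and so $\tilde n_i=1$ for every $i$. This contradicts $\varrho(\tilde n)=1$.

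A subsequence therefore converges to a point $(P,n,0)\in ss(\mathcal H)$. At this point $a_i(P)\in f+\mathfrak b$, where $N$ acts freely. So $n$ is the only solution of the first equation of (3.1). This proves (1).

For (2), choose $R>\varrho(n)$. By uniqueness and compactness, $ss(\mathcal H)$ has no point $(P',n',\nu)$ with $P'$ near $P$ and $\varrho(n')$ near $R$. By (M2), the same holds after cutting $\mathcal H$ along $\{\varrho=R\}$. The argument for (1) then shows that $P\notin ss(\int\mathcal H_{\{\varrho>R\}})$. So $\mathcal K$ agrees microlocally at $P$ with the proper direct image of $\mathcal H_{\{\varrho\le R\}}$, and (M4) applies. ∎

### 3.2. Two applications

**Proposition 3.2.** *The kernel of convolution on $\mathcal D_G$ is a simple quantization of the graph of the group law.*

*Proof.* Let $\mathcal H$ be the sheaf $E^{-\psi(n_1n_2n_3)}$ on the submanifold
$$\{g_1n_1g_2n_2g_3n_3=1\}\subset G^3\times N^3,$$
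and put $\mathcal K=\int_{N^3}\mathcal H\in\mathcal D_{G^3}$. Up to shift, its transform sends $\mathcal F_1\boxtimes\mathcal F_2$ to $\mathsf e*\mathcal F_2*\mathsf e*\mathcal F_1*\mathsf e=\mathcal F_2*\mathcal F_1$.

Let $\xi_i$ be the covector at $g_i$. Equations (3.1) hold with $a_i=\mathrm{Ad}_{g_{i+1}}\xi_{i+1}$ and $b_i=\xi_i$, with indices modulo $3$.

Use $(n,g_1,g_2,\xi_1)$ as coordinates on $ss(\mathcal H)$. At a zero of $\nu$, its components $\nu_1,\nu_2,\nu_3$ can be varied in turn by varying $\xi_1,g_2,g_1$. Here we use that adjoint orbits are transverse to $f+\mathfrak b$. So $\nu$ is a submersion.

At such a zero, use the $N^6$-action to move all $a_i$ and $b_i$ into $\mathcal S$. Then $n=1$, the $\xi_i$ coincide, and $g_1g_2g_3=1$ in their common centralizer. The result follows from Lemma 3.1. ∎

Together with Corollary 2.3, this proves Theorem 1.2(1).

**Proposition 3.3.** *Let $\mathcal A$ be a constructible complex on $G$ whose microsupport is invariant under conjugation and lies in $\{\mathrm{Ad}_g\xi=\xi\}$. Suppose that where $\xi$ is regular, this microsupport is smooth and $\mathcal A$ is simple along it. Then $\mathsf e*\mathcal A$ has $ss=N^2\times(SS(\mathcal A)\cap J_G)\times\{0\}$ and is simple along this set.*

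*Proof.* Apply Lemma 3.1 to $\mathcal H(g,n)=E^{\psi(n)}\otimes\mathcal A(n^{-1}g)$, with $a=\xi$ and $b=\mathrm{Ad}_g\xi$. The map $\nu=(f-\xi)|_{\mathfrak n}$ is a submersion at its zeros, by conjugation invariance. These zeros give the points $(ng',\xi)$ with $(g',\xi)\in SS(\mathcal A)$ and $\xi\in f+\mathfrak b$. They form the $N^2$-orbit of $SS(\mathcal A)\cap J_G$. ∎

## 4. Mirror symmetry when the derived group is adjoint

### 4.1. The sector and the comparison functor

In this subsection $G$ is arbitrary. We recall the features of Jin's sector that we need. All choices are pulled back from the adjoint group.

Let $\Pi$ be the set of simple roots. Let $r=(r_\beta):G\to\mathbb R_{\ge0}^\Pi$ be the normalized absolute values of the fundamental $N^2$-invariant matrix coefficients [Jin, §3.2.1]. Put $G^\circ=\{r\ne0\}$.

For $S\subset\Pi$, the set where $r_\beta\neq0$ for all $\beta\notin S$ is the open Bruhat cell $U'_S\dot w_0L_SU_S$ of the standard parabolic $L_SU_S$. Let $\zeta$ lie in the center of $\mathrm{Lie}\,L_S$. Translating the middle factor by $\zeta$ defines an $N^2$-invariant vector field $v_\zeta$ on this cell. Its Hamiltonian $p_\zeta$ is a momentum coordinate in the chart $\mathfrak U_S$ of [Jin, Proposition 2.6].

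The construction of [Jin, §3.2] has the following properties.

**(a)** The part of $J_G$ over $G^\circ$ is a product $\mathfrak F\times\{x+iy:x<0\}$. The Liouville flow is the product of the flow on $\mathfrak F$ with the radial flow of weight $\frac12$. The coordinate $x$, which is $-1/\widetilde{\mathsf N}$ in Jin's notation, is a function of $r$. The coordinate $y$ has the form $\sum_{S\subsetneq\Pi}p_{\zeta_S(r)}$, where $\zeta_S$ is real, homogeneous, and supported in the cell of $S$. This is the linear equation for $\mathfrak F$ in the proof of [Jin, Proposition 3.9], normalized and extended by homogeneity.

We choose the partition of unity in that construction to be independent of $r_\beta$ near $r_\beta=0$. Then $x$ and the $\zeta_S$ are smooth on $G^\circ$.

**(b)** The set $\chi^{-1}(0)\cap\{x=-1\}$ is compact modulo $Z(G)$ [Jin, Lemma 3.5]. The completion $\widehat J_G=J_G\cup(\mathfrak F\times\mathbb C)$ has skeleton
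$$\Lambda_G=\chi^{-1}(0)\cup(\mathrm{Core}\,\mathfrak F\times\mathbb R_{\ge0})$$
by [Jin, Proposition 3.12].

**(c)** Over the open cell, $\mathfrak F$ is a cotangent bundle. In its base there is an orbit of the maximal compact subtorus of $T$ over which the Liouville flow preserves and expands the cotangent fibers. This is the bottom handle of [Jin, Proposition 3.9]. Over this orbit the core is the zero section.

We lift the completion to the group. The vector field $v=\sum_S v_{\zeta_S(r)}$ on $G^\circ$ is $N^2$-invariant and has Hamiltonian $y$. With the appropriate sign, $v(x)=1$.

A trajectory of $v$ moves by real central translations in $L_S$, where $S$ is the set of vanishing $r_\beta$. Its speed is bounded while $x$ stays in a compact subset of $(-\infty,0)$. Hence the flow gives an $N^2$-equivariant splitting $G^\circ\cong G_1\times(-\infty,0)$. By homogeneity, $\mathsf d_s$ acts as a product. Put
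$$\widehat G=G\cup(G_1\times\mathbb R).$$
The Whittaker reduction of $T^*\widehat G$ is $\widehat J_G$, and the extended action $(\mathsf d_s,\ t\mapsto st)$ induces its Liouville flow.

Near the level set of the reduction, $T^*\widehat G$ looks like $T^*N^2\times\widehat J_G$, and $N^2$ is contractible. So microsheaves on $J^1\widehat G$ supported on
$$\widetilde\Lambda_G=N^2\times\Lambda_G\times\{0\}$$
form the category $\mu sh(\Lambda_G)$ of [NS]. The stable polarization involved is a trivial bundle, since $\widehat G\cong G$ and $N^2$ are parallelizable. Thus no twisting occurs.

Choose a smooth function $\mathsf k:\mathbb R\to(-\infty,0)$ with $0<\mathsf k'\le1$ and $\mathsf k(x)=x$ for $x\le-1$. For $u>0$, let $\kappa_u:\widehat G\to G$ be the open embedding given by $x\mapsto u\,\mathsf k(x/u)$ on $G_1\times\mathbb R$ and by the identity elsewhere. These form a submersion $\kappa:\widehat G\times\mathbb R_{>0}\to G$. For $\mathcal F\in\mathcal C_G$ define
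$$\widehat{\mathcal F}=\operatorname*{colim}_{\epsilon\to0}\ pr_*\big(\kappa^*\mathcal F|_{\{u<\epsilon\}}\big),\tag{4.1}$$
where $pr$ forgets $u$. This is a sheaf on $\widehat G\times\mathbb R$ which extends $\mathcal F$. We show below that $ss(\widehat{\mathcal F})\subset\widetilde\Lambda_G$. We define $\mu(\mathcal F)$ to be its microlocalization.

### 4.2. Statement of main propositions

We need a microstalk functor and a restriction functor.

Choose a function $\sigma$ near $1\in G$ with $\sigma(1)=0$, $d\sigma(1)=f$, and Hessian sufficiently negative definite in a fixed chart. We may assume that the graph of $d\sigma$ is transverse to $N^2\times\chi^{-1}(0)$. Then
$$\mathsf m(\mathcal F)=\Gamma_{\{t+\sigma\ge0\}}(\mathcal F)_{(1,0)}$$
is the microstalk at $(1,f)$. It is defined on both $\mathcal C_G$ and $\mu sh(\Lambda_G)$.

For a sheaf on $X\times\mathbb R$, write $\mathcal F_\infty$ for its $*$-direct image to $X$. Identify $\dot w_0T$ with $T$, and put
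$$\mathrm{res}\,\mathcal F=(\mathcal F|_{\dot w_0T\times\mathbb R})_\infty .$$

Let $\widehat T\subset\widehat G$ be the completion of $\dot w_0T$, and let $T_c\subset\widehat T$ be the orbit in (c), placed at $x=1$. Over the open cell, $\widehat J_G$ is $T^*\widehat T$. For a microsheaf $\mathcal M$, let $\mathrm{res}_\mu\mathcal M$ be the restriction of $\mu hom(\mathbb C_{T_c\times\{0\}},\mathcal M)$ to $T_c\times\{dt\}$. We regard it as a local system on $T$.

Up to shift, $\mathrm{res}_\mu$ is Jin's restriction functor. With the choice made in [Jin, §5.4.1], the skeleton is the zero section near $T_c$, and $\mathrm{res}_\mu$ is simply restriction to that piece.

Here is the precise form of Theorem 1.1 that we use.

**Theorem 4.1** ([Jin, Theorem 5.1, Proposition 5.3, §7.2], [GPS, Theorem 1.4]). *Suppose $G^{\rm der}$ is adjoint. There is an equivalence $\mathsf H:\mu sh(\Lambda_G)\to\mathrm{QCoh}(T^\vee/\!/W)$ under which the Kostant section corresponds to $\mathcal O$ and restriction corresponds to $\pi^*$. The Kostant section, suitably graded, corepresents $\mathsf m$.*

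Let $\mathcal L_\lambda$ be the shifted rank one local system corresponding to the point $\lambda\in T^\vee$.

**Proposition 4.2.** *For every $G$, the unit $\mathbf 1$ corepresents $\mathsf m$ on $\mathcal C_G$.*

**Proposition 4.3.** *For $\mathcal F\in\mathcal C_G$, the sheaf $\mathrm{res}\,\mathcal F$ is locally constant. If $G^{\rm der}$ is adjoint, then $\mathrm{res}\,\mathsf I\mathcal L_\lambda$ is nonzero, and its support in $T^\vee$ lies in $W\lambda$.*

**Proposition 4.4.** *For every $G$ and every $\mathcal F\in\mathcal C_G$, we have $ss(\widehat{\mathcal F})\subset\widetilde\Lambda_G$. Moreover $\mathsf m\circ\mu\simeq\mathsf m$, and $\mathrm{res}_\mu\circ\mu\simeq\mathrm{res}$ up to shift.*

Assuming these, we prove the comparison.

**Theorem 4.5.** *Suppose $G^{\rm der}$ is adjoint, and put $R=\mathrm{End}(\mathcal U)=\mathbb C[T^\vee]$. Then $\mathbf 1$ is a compact generator of $\mathcal C_G$, and $\mathsf J$ identifies $\mathrm{End}(\mathbf 1)$ with $R^W$. The functor $\mu$ is an equivalence, and $\mathsf H\circ\mu\simeq\mathrm{Hom}(\mathbf 1,-)$.*

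*Proof.* By Proposition 2.2(2), $\mathrm{Hom}(\mathbf 1,-)$ is a retract of $\mathrm{Hom}(\mathcal U,\mathsf J-)$. So $\mathbf 1$ is compact. The Lagrangian $\chi^{-1}(0)$ is smooth and connected, so $\mathsf m$ is conservative. By Proposition 4.2, $\mathbf 1$ generates.

Put $A=\mathrm{End}(\mathbf 1)$. The map $\mathsf J:A\to R$ has an $A$-linear left inverse $\varepsilon$, again by Proposition 2.2(2). So $A$ is an ordinary subalgebra of $R$, and $\mathsf I$ is restriction of scalars.

We have $\mathsf I\mathcal L_\lambda\simeq\mathsf I\mathcal L_{\lambda'}$ if and only if $\lambda'\in W\lambda$. One direction follows from Proposition 2.2(3), and the other from Proposition 4.3. Hence $A\subset R^W$, and $A$ separates the points of $T^\vee/\!/W$.

Finitely many elements of $A$ already separate points. An injective morphism in characteristic zero is birational onto its image, so $A$ and $R^W$ have the same fraction field. Given $\rho\in R^W$, write $\rho a=b$ with $a,b\in A$ and $a\ne0$. Then $\varepsilon(\rho)a=b$, so $\rho=\varepsilon(\rho)\in A$. Thus $A=R^W$.

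Both $\mathcal C_G$ and $\mu sh(\Lambda_G)$ are now module categories over $R^W$, with forgetful functor $\mathsf m$. Since $\mu$ commutes with $\mathsf m$, it is restriction of scalars along an algebra map $\theta:R^W\to R^W$.

The simple module at $[\lambda]$ is $\mathsf I\mathcal L_\lambda$. By Propositions 4.3 and 4.4, its image under $\mu$ determines $[\lambda]$. So $\theta$ induces an injective endomorphism of the smooth variety $T^\vee/\!/W$. By [Ax] and Zariski's main theorem, $\theta$ is an isomorphism.

Finally, restriction corresponds to $\pi^*$ under $\mathsf H$. So the fiber of $\pi$ over the image of $[\lambda]$ lies in $W\lambda$, and $\theta$ is the identity. ∎

## 5. Proof of the main propositions

### 5.1. Proof of Proposition 4.2

For $\mathcal F\in\mathcal C_G$ there is a natural map
$$\mathrm{Hom}(\mathbf 1,\mathcal F)=\mathrm{Hom}(\delta_1,\mathcal F)=\Gamma_{\{1\}\times[0,\infty)}(\mathcal F)\longrightarrow\mathsf m(\mathcal F).\tag{5.1}$$
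Since $\mathcal F$ is a retract of $\mathsf{IJ}\mathcal F$, it suffices to treat $\mathcal F=\mathsf I\mathcal L$ with $\mathcal L\in\mathrm{Loc}(T)$.

By (2.2), $\mathsf I\mathcal L$ is the proper direct image of $\mathcal G=\mathsf a^*\mathcal E(\mathcal L)[d]$. Let $\Omega\subset G\times\mathcal B$ be the preimage of the open cell of $Y$. It consists of the pairs $(g,k)$ with $k\in N$ and $gk=nb\in NB^-$. On $\Omega$,
$$\mathcal G=\mathcal L\otimes E^\Psi[2d],\qquad\Psi=\psi(n)-\psi(k),$$
where $\mathcal L$ is pulled back along the $T$-component of $b$. Outside $\Omega$ the sheaf $\mathcal G$ has no $ss$.

Both sides of (5.1) are computed on the fiber $\{1\}\times\mathcal B$. The complement of $N$ in this fiber does not contribute to the left side, because the image of its constant sheaf under $\mathsf a_!$ is killed by $\mathsf e$. It does not contribute to the right side, because $\mathcal G$ has no $ss$ there.

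Along $\{1\}\times N$ we have $\Psi=0$, and the differential of $\Psi$ in the $G$-direction is $\mathrm{Ad}_kf$. The map $k\mapsto\mathrm{Ad}_kf$ is an injective immersion. Hence $Q=\sigma-\Psi$ vanishes on this fiber, and its only critical point there is $p=(1,1)$.

The Hessian of $Q$ at $p$ is negative definite along $G$, is zero along $N$, and has injective mixed part. So it is nondegenerate, and $T_1G$ is a maximal negative subspace. The map (5.1) is therefore a shift of
$$\Gamma_{\{1\}\times N}(\Omega,\mathcal L)\longrightarrow\Gamma_{\{Q\ge0\}}(\mathcal L)_p .$$
Restriction to a small disc in $G\times\{1\}$ identifies both sides with the local cohomology of $\mathcal L$ at the center of the disc. So the map is an isomorphism. ∎

### 5.2. Proof of Proposition 4.3

**Lemma 5.1.** *Let $\mathcal F\in\mathcal T(X)$, and suppose $ss(\mathcal F)$ is proper over $X$. Then every nonzero covector in $SS(\mathcal F)$ has $\tau>0$. Locally on $X$, the sheaf $\mathcal F$ vanishes for $t\ll0$, and for $t\gg0$ it is the pull-back of the local system $\mathcal F_\infty$.*

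*Proof.* For $t\ll0$ the sheaf is constant in $t$. Its stalk at $t$ equals its compactly supported cohomology on $(-\infty,t]$, so it vanishes there.

By properness, the nonzero covectors with $\tau=0$ form an open and closed subset of the nonzero part of $SS(\mathcal F)$. By (M3) this subset is invariant under translation in $t$. Hence it is empty. So $\mathcal F$ is locally constant for $t\gg0$, and the microlocal Morse lemma identifies it there with $\mathcal F_\infty$. ∎

On $N\dot w_0TN\times\mathbb R$, an object of $\mathcal C_G$ is pulled back from $\dot w_0T\times\mathbb R$ along the $N^2$-orbits. The set $\chi^{-1}(0)\cap T^*T$ is cut out by the equations
$$\chi\big(f+p+\mathrm{Ad}_{(\dot w_0h)^{-1}}f\big)=0,\qquad p\in\mathfrak t .$$
Their leading terms in $p$ are the basic invariants of $W$. So this set is finite and surjective over $T$. Lemma 5.1 applies and gives the first assertion.

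Now suppose $G^{\rm der}$ is adjoint. By Proposition 4.2, $\mathcal F=\mathsf I\mathcal L_\lambda$ has one-dimensional microstalk. Over a Zariski open subset of $T$, the irreducible variety $\chi^{-1}(0)$ is a connected covering space, and its sheets are graphs.

Over a general point $h$, the sheets have distinct values of $t$. Crossing each of them changes the stalk of $\mathcal F$ by a one-dimensional complex. Its degree is locally constant on the covering space, and so is the same for all sheets. Hence the stalk of $\mathrm{res}\,\mathcal F$ has nonzero Euler characteristic.

It remains to bound the support. Put $\mathcal E=\mathcal E(\mathcal L_\lambda)$. By (2.2) and smooth base change, $\mathrm{res}\,\mathcal F$ is a shift of the restriction of $\mathsf b_!\mathsf a^*\mathcal E_\infty$ to $\dot w_0T$.

The sheaf $\mathcal E_\infty$ on $Y$ is $N^2$-equivariant in the untwisted sense. It is also equivariant against $\mathcal L_\lambda$ for the right $T$-action on the first factor. Stratify $Y$ by the sets
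$$Y_{u,v}=\{[n\dot uh,n'\dot v]:n,n'\in N,\ h\in T\},\qquad u,v\in W.$$
The fibers of the coordinate $h:Y_{u,v}\to T$ are the $N^2$-orbits, which are contractible. So on $Y_{u,v}$ the sheaf $\mathcal E_\infty$ is $h^*\mathcal L_\lambda$ tensored with a constant complex.

Left multiplication of $g$ by $h'\in T$ preserves $\dot w_0T$ and each $\mathsf a^{-1}(Y_{u,v})$. It multiplies the coordinate $h$ by $u^{-1}(h')$. So the contribution of this stratum to $\mathrm{res}\,\mathcal F$ is equivariant for left translations against $\mathcal L_{u\lambda}$. It is therefore $\mathcal L_{w_0u\lambda}$ tensored with a constant complex. Since $\mathrm{res}\,\mathcal F$ is a finite extension of these contributions, its support lies in $W\lambda$. ∎

### 5.3. Proof of Proposition 4.4

By (M1) and (M2), $ss(\widehat{\mathcal F})$ lies in the set of limit points of $ss(\kappa_u^*\mathcal F)$ as $u\to0$. Over $G$ these limit points lie in $N^2\times\chi^{-1}(0)\times\{0\}$.

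Consider a limit point with $x\ge0$. Modulo $N^2$, it is a limit of points
$$\big(w,\ x,\ \mathsf k'(x/u)\,y\big),$$
where $w$ lies in the contactization of $\mathfrak F$, and $(w,\,u\mathsf k(x/u),\,y)$ lies on the Legendrian lift of $\chi^{-1}(0)$. Here $u\,\mathsf k(x/u)\to0$.

By (a) and (b), the latter points come from a compact set, modulo $Z(G)$, by flowing backwards for times tending to infinity. Therefore $y\to0$, and $w$ approaches $\mathrm{Core}\,\mathfrak F\times\{0\}$. This proves $ss(\widehat{\mathcal F})\subset\widetilde\Lambda_G$. Since $\widehat{\mathcal F}$ extends $\mathcal F$, we also have $\mathsf m\mu\simeq\mathsf m$.

On $\widehat T\times\mathbb R$, the sheaf $\widehat{\mathcal F}$ is computed by (4.1) from the restriction of $\mathcal F$ to $\dot w_0T\times\mathbb R$. The preceding argument shows that over a compact subset of $\widehat T$, the sets $ss(\kappa_u^*\mathcal F)$ stay in one compact set as $u\to0$. So Lemma 5.1 applies uniformly in $u$. It follows that, locally on $\widehat T$, the sheaf $\widehat{\mathcal F}$ vanishes for $t\ll0$ and equals $\mathrm{res}\,\mathcal F$ for $t\gg0$. All nonzero covectors of its microsupport have $\tau>0$.

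By (c), the only such covectors over $T_c$ are the positive multiples of $dt$ at $t=0$. Thus $T_c\times\mathbb R$ is non-characteristic, and the restriction of $\widehat{\mathcal F}$ to it is $\mathrm{res}\,\mathcal F\boxtimes\mathbb C_{[0,\infty)}$.

Along $T_c\times\{0\}$, the $!$-restriction of $\widehat{\mathcal F}$ therefore vanishes, and the $*$-restriction is $\mathrm{res}\,\mathcal F$. Sato's triangle [KS, §4.3] identifies $\mathrm{res}_\mu\mu(\mathcal F)$ with a shift of $\mathrm{res}\,\mathcal F$. ∎

## 6. Monoidal mirror symmetry for reductive groups

We now prove parts (2) and (3) of Theorem 1.2. Let $Z\supset Z(G^{\rm der})$ be a finite central subgroup, and let $q:G\to G_\flat=G/Z$. The derived group of $G_\flat$ is adjoint.

The ring $R=\mathbb C[X_*(T/Z)]$ is graded by $X_*(T/Z)/X_*(T)=Z$. Then $\mathrm{QCoh}(T^\vee)$ is the category of graded $R$-modules, and $\mathrm{QCoh}(\mathcal X_G)$ is the category of graded $R^W$-modules. Write $\mathbf 1_z=\delta_z*\mathbf 1$ and $\mathcal U_z=\delta_z*\mathcal U$ for $z\in Z$.

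The functors $q_!$ and $q^*$ are adjoint on both sides, and $q^*q_!$ is the direct sum of the translations by $Z$. They preserve the categories $\mathcal C$, and they commute with $\mathsf J$ and $\mu$.

**The equivalence.** On both sides of $\mu$, every object is a summand of an object in the image of $q^*$. By adjunction and Theorem 4.5 for $G_\flat$, the functor $\mu$ is fully faithful and essentially surjective. By Proposition 4.2, it sends $\mathbf 1_z$ to the corepresentative of the microstalk at $(z,f)$. This is the Kostant section $\{g=z\}$. This proves (2).

**The product.** We have $q_!\mathbf 1=\mathbf 1_\flat$ and $q^*\mathbf 1_\flat=\bigoplus_z\mathbf 1_z$. So the objects $\mathbf 1_z$ are compact generators, and Theorem 4.5 gives
$$\bigoplus_{z}\mathrm{Hom}(\mathbf 1,\mathbf 1_z)=\mathrm{End}(\mathbf 1_\flat)=R^W\ \subset\ R=\bigoplus_z\mathrm{Hom}(\mathcal U,\mathcal U_z),\tag{6.1}$$
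where the inclusion is induced by $\mathsf J$.

Let $\mathcal P\subset\mathcal C_G$ consist of the finite sums of the $\mathbf 1_z$. By (6.1), it is an ordinary additive category. It is closed under convolution. The functor $\mathsf J$ is faithful and monoidal on $\mathcal P$. It identifies $\mathcal P$ with the category of finitely generated free graded $R^W$-modules, viewed inside graded $R$-modules by extension of scalars.

This subcategory is stable under the symmetry of the tensor product. So $\mathcal P$ has a unique symmetry for which $\mathsf J$ is symmetric monoidal. There are no higher coherences to check, because the mapping spaces of $\mathcal P$ are discrete.

The category $\mathcal C_G$ is the category of modules over $\mathcal P$. Convolution preserves colimits in each variable, so it is the Day extension of the product on $\mathcal P$ [Lur, §4.8.1]. We obtain a symmetric monoidal equivalence
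$$\mathcal C_G\simeq\mathrm{QCoh}(\mathcal X_G),\qquad\text{under which }\ \mathsf J=\pi^*\ \text{ and }\ \mathsf I=\pi_* .\tag{6.2}$$
The symmetric structure is characterized by its compatibility with $\mathsf J$.

Jin's equivalence for $G$ is obtained from the one for $G_\flat$ through the same covering $q$ [Jin, §7.2]. On Kostant sections it is given by (6.1). By Theorem 4.5, it therefore corresponds to (6.2) under $\mu$. Passing to compact objects proves (3). ∎

## 7. Functoriality in the dual group

### 7.1. Weyl group equivariance

The irreducible kernel $\mathcal I$ has a tautological $W$-equivariant structure, and its other equivariant structures are the twists by characters of $W$. The same holds for the Lie algebra kernel $\mathcal I_{\mathfrak g}$. The exponential map identifies the two kernels over a conjugation-invariant neighborhood of the nilpotent cone.

The vector bundle $\widetilde{\mathfrak g}\subset\mathcal B\times\mathfrak g\times\mathfrak t$ is its own annihilator for the pairing $\langle X,\xi\rangle-\langle h,\eta\rangle$. So $\mathcal I_{\mathfrak g}$ is its own Fourier–Sato transform, up to shift. Writing $\mathbb F$ for this transform, we get
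$$\mathbb F\circ\mathrm{Ind}\simeq\mathrm{Ind}\circ\mathbb F\tag{7.1}$$
up to shift, as in [HK, Bry].

We give $\mathcal I$ the equivariant structure for which (7.1) is equivariant when its right side has the tautological structure. By Proposition 2.2(3), the functor $\mathsf I$ becomes $W$-invariant.

The invariants in the Grothendieck–Springer sheaf with its tautological structure form the constant sheaf. So (7.1) gives
$$(\mathrm{Ind}\,\delta_1)^W=\delta_1,\qquad(\mathsf I\delta_1)^W=\mathsf e.\tag{7.2}$$

For the pairing $\langle\mathcal F',\mathcal F\rangle=\int_G\mathcal F'(g^{-1})\otimes\mathcal F(g)[-d]$, the definitions give
$$\langle\mathsf IF,\mathcal F\rangle=\langle F,\mathsf J\mathcal F\rangle.\tag{7.3}$$
This also holds with parameters. So the kernel of $\mathsf J$ is the transpose of the kernel of $\mathsf I$, and $\mathsf J$ becomes $W$-equivariant.

**Lemma 7.1.** *Under (6.2), these are the standard $W$-structures on $\pi_*$ and $\pi^*$.*

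*Proof.* Both structures commute with translation by $Z$. They are therefore given by semilinear actions of $W$ on $\mathsf I\mathcal U=R$ and on $\mathsf J\mathbf 1=R$. It suffices to see that $1\in R$ is fixed in each case.

In the first case, $1$ is the composite $\mathsf e\to\mathsf I\delta_1\to\mathsf I\mathcal U$. The first arrow spans $\mathrm{Hom}(\mathsf e,\mathsf I\delta_1)=\mathbb C$, so it is invariant by (7.2). The second arrow is equivariant.

In the second case, $1$ is the equivariant map $\delta_1=\mathsf J\mathsf e\to\mathsf J\mathbf 1$. By (7.3), the stalk of $\mathsf J\mathsf e$ is $\langle\mathsf I\delta_1,\mathsf e\rangle$. Its invariants are $\langle\mathsf e,\mathsf e\rangle=\mathbb C$, so $W$ acts trivially on it. ∎

### 7.2. Proof of Theorem 1.3

The subtorus $\Gamma=\{(h^{-1},\varphi(h))\}\subset T_G\times T_H$ is stable under $W'$. Let $\omega_\Gamma$ be its dualizing complex. For the group $G\times H$, define
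$$\mathcal A=(\mathrm{Ind}\,\omega_\Gamma)^{W'},\qquad\mathcal K_\phi=\mathsf e*\mathcal A=(\mathsf I\,\omega_\Gamma)^{W'}\in\mathcal D_{G\times H}.$$

*Step 1. A bound on the microsupport.* The map defining $\mathrm{Ind}$ is proper. So a point $(g,\xi)$ of $SS(\mathcal A)$ satisfies $\mathrm{Ad}_g\xi=\xi$, and both $g$ and $\xi$ lie in one Borel subgroup and its Lie algebra. The image of $g$ in the torus lies in $\Gamma$. The image of $\xi$ lies in
$$(\mathrm{Lie}\,\Gamma)^\perp=\{(d\phi(\eta),\eta):\eta\in\mathfrak t_H^*\}.$$
Consequently $L=SS(\mathcal A)\cap J_{G\times H}$ lies over the graph $\mathfrak c'\subset\mathfrak c_G\times\mathfrak c_H$ of the map $\mathfrak c_H\to\mathfrak c_G$. The set $SS(\mathcal A)$ is invariant under conjugation, and its part with regular $\xi$ consists of the conjugates of $L$.

*Step 2. The microsupport near unipotent elements.* Under the exponential map, $\mathcal A$ corresponds near the unipotent variety to the analogous conic sheaf on the Lie algebra. We compute the Fourier transform of the latter by (7.1).

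Over the regular locus, $\mathrm{Ind}$ is direct image to $\mathfrak c_G\times\mathfrak c_H$ followed by pull-back. The map $(\mathrm{Lie}\,\Gamma)^\perp\to\mathfrak c'$ is finite, and $W'$ is transitive on its fibers. So on the regular locus, the Fourier transform is a shifted constant sheaf on the preimage of $\mathfrak c'$, which is smooth.

The Fourier transform is a quantized contact transformation exchanging the two factors of the cotangent bundle ([KS, 5.5.5], [Tam]). It preserves simplicity. Thus, near the unipotent variety and for regular $\xi$, the sheaf $\mathcal A$ is simple and $L$ is the exponential of the conormal bundle of $\mathfrak c'$.

A conormal vector to this graph vanishes if its $\mathfrak c_G$-component does. Hence the points of $L$ of the form $(1,u)$ with $u$ unipotent are exactly the points of the identity section over $\mathfrak c'$.

*Step 3. The whole microsupport.* Let $L_\phi=\{(g^{-1},\phi_Jg)\}$, a group scheme over $\mathfrak c'$. By (M3), $L$ is invariant under the Hamiltonian flows of the functions on $\mathfrak c_G\times\mathfrak c_H$ that vanish on $\mathfrak c'$. These flows are the translations by the identity components of the fibers of $L_\phi$.

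The sheaf $\mathcal A$ is also invariant under translation by $(z^{-1},\varphi(z))$ for $z\in Z(G)$. So $L$ is invariant under all of $L_\phi$.

Any point of $L$ can therefore be translated to a point $(1,u)$. By Step 1, the image of $u$ in $T_H$ is trivial, so $u$ is unipotent. By Step 2, $u=1$. Hence $L=L_\phi$.

Every connected component of $L_\phi$ contains a central translate of the identity section. So $\mathcal A$ is simple at all regular covectors of its microsupport, by Step 2 and (M4). Proposition 3.3 shows that $\mathcal K_\phi$ is a simple quantization of $C_\phi$.

*Step 4. The mirror functor.* By (7.3), the transform of a suitable shift of $\mathcal K_\phi$ is
$$\Phi_\phi=(\mathsf I_H\circ\varphi_!\circ\mathsf J_G)^{W'} .$$
On tori, $\mathfrak w\varphi_!$ factors through $\mathfrak w$. It induces extension of scalars along $\mathbb C[X_*(T_G)]\to\mathbb C[X_*(T_H)]$, that is, pull-back along $T_H^\vee\to T_G^\vee$. By Corollary 2.3 and (6.2),
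$$\mathfrak w\,\mathsf I_H\varphi_!\mathsf J_G\simeq\pi_{H*}\pi_H^*\,\phi^*\,\mathfrak w .$$

By Lemma 7.1, the group $W'$ acts on this functor through its quotient $W_H$, by the standard action on $\pi_{H*}\mathcal O$. The invariants of this action are $\mathcal O$. Therefore $\mathfrak w\Phi_\phi\simeq\phi^*\mathfrak w$.

Pull-backs preserve perfect complexes, are symmetric monoidal, and are compatible with composition. Theorem 1.2 transfers these properties to the Fukaya categories. ∎

### 7.3. Induction pattern

**Corollary 7.2.** *Let $L\subset L'$ be standard Levi subgroups of $G$. The restriction functor $\mathcal W(J_{L'})\to\mathcal W(J_L)$ for the inclusion of sectors is induced by a simple quantization of $C_\phi$, where $\phi:L^\vee\to L'^\vee$ is the inclusion. These functors are symmetric monoidal for convolution, compatibly with composition.*

*Proof.* By [Jin, Proposition 7.8], the restriction functor is mirror to pull-back along $\mathcal X_L\to\mathcal X_{L'}$. Apply Theorems 1.2 and 1.3. ∎

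## References

[ABN] M. Abouzaid, N. Bottman, Y. Niu, *The focus-focus addition graph is immersed*, arXiv:2409.10377.

[Ax] J. Ax, *Injective endomorphisms of varieties and schemes*, Pacific J. Math. 31 (1969).

[BD] R. Bezrukavnikov, T. Deshpande, *Vanishing sheaves and the geometric Whittaker model*, arXiv:2310.14834.

[BFM] R. Bezrukavnikov, M. Finkelberg, I. Mirković, *Equivariant homology and K-theory of affine Grassmannians and Toda lattices*, Compos. Math. 141 (2005).

[BK] A. Braverman, D. Kazhdan, *γ-sheaves on reductive groups*, Progr. Math. 210 (2003).

[BM] W. Borho, R. MacPherson, *Représentations des groupes de Weyl et homologie d'intersection pour les variétés nilpotentes*, C. R. Acad. Sci. Paris 292 (1981).

[Bry] J.-L. Brylinski, *Transformations canoniques, dualité projective, théorie de Lefschetz, transformations de Fourier et sommes trigonométriques*, Astérisque 140–141 (1986).

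[BZG] D. Ben-Zvi, S. Gunningham, *Symmetries of categorical representations and the quantum Ngô action*, arXiv:1712.01963.

[Che] T.-H. Chen, *Functorial transfer for reductive groups and central complexes*, arXiv:2412.11296.

[DG] R. Donagi, D. Gaitsgory, *The gerbe of Higgs bundles*, Transform. Groups 7 (2002).

[DT] G. Dhillon, J. Taylor, *The universal monodromic Arkhipov–Bezrukavnikov equivalence*, arXiv:2501.14156.

[Gan] T. Gannon, *Classification of nondegenerate G-categories*, arXiv:2206.11247.

[GG] T. Gannon, V. Ginzburg, *Quantization of the universal centralizer and central D-modules*, arXiv:2409.18054.

[Gin] V. Ginzburg, *Nil Hecke algebras and Whittaker D-modules*, Progr. Math. 326 (2018).

[GPS] S. Ganatra, J. Pardon, V. Shende, *Microlocal Morse theory of wrapped Fukaya categories*, arXiv:1809.08807.

[GS] S. Guillermou, P. Schapira, *Microlocal theory of sheaves and Tamarkin's non displaceability theorem*, arXiv:1106.1576.

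[HK] R. Hotta, M. Kashiwara, *The invariant holonomic system on a semisimple Lie algebra*, Invent. Math. 75 (1984).

[Jin] X. Jin, *Homological mirror symmetry for the universal centralizers*, arXiv:2206.09035.

[JY] X. Jin, Z. Yun, *Mirror symmetry of the affine Toda systems*, arXiv:2605.21159.

[KS] M. Kashiwara, P. Schapira, *Sheaves on Manifolds*, Springer, 1990.

[Lon] G. Lonergan, *A Fourier transform for the quantum Toda lattice*, Selecta Math. 24 (2018).

[Lur] J. Lurie, *Higher Algebra*, 2017.

[Lus] G. Lusztig, *Green polynomials and singularities of unipotent classes*, Adv. Math. 42 (1981).

[MV] I. Mirković, K. Vilonen, *Characteristic varieties of character sheaves*, Invent. Math. 93 (1988).

[Ngo] B. C. Ngô, *Le lemme fondamental pour les algèbres de Lie*, Publ. Math. IHÉS 111 (2010).

[NS] D. Nadler, V. Shende, *Sheaf quantization in Weinstein symplectic manifolds*, arXiv:2007.10154.

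[NT] D. Nadler, J. Taylor, *The Whittaker functional is a shifted microstalk*, arXiv:2206.09216.

[Pas] J. Pascaleff, *Poisson geometry, monoidal Fukaya categories, and commutative Floer cohomology rings*, arXiv:1803.07676.

[RS] M. Robalo, P. Schapira, *A lemma for microlocal sheaf theory in the ∞-categorical setting*, Publ. RIMS 54 (2018).

[Tam] D. Tamarkin, *Microlocal condition for non-displaceability*, arXiv:0809.1584.

[Tel] C. Teleman, *Gauge theory and mirror symmetry*, Proceedings of the ICM, Seoul 2014, Vol. II.
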